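\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sst}{\mathrm{ss}}
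\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title[Factorization for Artin stacks]{Factorization for Artin stacks with good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak factorization for smooth Artin stacks with proper good moduli spaces in characteristic $0$. Two such stacks are connected by saturated blow-ups and blow-downs with smooth centers if and only if their generic fibers are isomorphic. The factorization leaves a prescribed common saturated open substack $\cU$ untouched, whatever its stabilizers. We deduce that the boundary complexes of any two simple normal crossings compactifications of $\cU$ are related by explicit collapses and expansions.
\end{abstract}

\maketitle

\section{Introduction}

Harper \cite{Ha} and Bergh and Rydh \cite{BR} extended the weak factorization theorem \cite{AKMW,W2} to Deligne--Mumford stacks by adding root constructions to the list of moves. Many moduli problems lie outside that setting. Stacks of semistable objects have stabilizers of positive dimension and are not separated, and the substitute for properness is a proper good moduli space \cite{Al1,AHLH}. Birational maps between such stacks are usually not proper, so the factorization of blow-ups of Artin stacks by Abramovich and Temkin \cite{AT} does not apply to them. Moreover, a blow-up can destroy the good moduli space.

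The operation which preserves it is the \emph{saturated blow-up} of Edidin and Rydh \cite{ER}, going back to Kirwan \cite{Ki} and Reichstein \cite{Re}: one blows up and then discards the unstable points. We show that this operation plays the part that the blow-up plays for varieties.

Let $\cU$ be a smooth connected Artin stack. A \emph{normal crossings compactification} of $\cU$ is a smooth connected stack $\cX$ with a good moduli space $\pi\colon\cX\to X$ such that $X$ is proper, $\cU=\pi^{-1}(U)$ for a dense open $U\subset X$, and the boundary $\cX-\cU$ is a normal crossings divisor. If the boundary has simple normal crossings we speak of an \emph{snc compactification}.

\begin{theorem}\label{main1}
Any two normal crossings compactifications $\cX_1,\cX_2$ of $\cU$ are joined by a chain
\[
\cX_1=\cY_0\dashrightarrow\cY_1\dashrightarrow\cdots\dashrightarrow\cY_n=\cX_2
\]
of normal crossings compactifications of $\cU$ with the following properties.
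\begin{enumerate}
\item Each arrow, or its inverse, is a saturated blow-up along a smooth center that lies in the boundary and has normal crossings with it, or a root construction along a smooth boundary component.
\item There is an index $m$ such that the identity of $\cU$ extends to morphisms $\cY_i\to\cX_1$ for $i\le m$ and $\cY_i\to\cX_2$ for $i\ge m$. These morphisms have finite kernels on all stabilizer groups.
\end{enumerate}
\end{theorem}

We do not assume that the stacks are global quotients, that they have stable points, or that their moduli spaces are projective. If $\cX_1$ and $\cX_2$ are Deligne--Mumford, then by (2) every $\cY_i$ is a proper Deligne--Mumford stack. No points are then discarded, and we recover Harper's theorem.

If the stabilizers along the boundary are allowed to grow, a single move is enough. The blow-up of a boundary component is the identity, so its saturated blow-up is an open immersion. We call it an \emph{elementary move}.

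\begin{theorem}\label{main2}
Any two snc compactifications of $\cU$ are joined by a chain of snc compactifications of $\cU$ in which every step is an elementary move or the inverse of one.
\end{theorem}

In particular root constructions can be dispensed with, and one obtains a classification. By the \emph{generic fiber} of $\cX$ we mean the stack $\cX\times_X\Spec k(X)$, regarded over the ground field $k$.

\begin{corollary}\label{classification}
Two smooth connected stacks with proper good moduli spaces are related by a sequence of nonempty saturated blow-ups with smooth centers and their inverses if and only if their generic fibers are isomorphic.
\end{corollary}

The effect of an elementary move on the boundary complex is a collapse (Proposition \ref{collapse}). This gives our last theorem.

\begin{theorem}\label{main3}
The simple homotopy type of the boundary complex $\Delta(\cX)$ of an snc compactification $\cX$ of $\cU$ depends only on $\cU$.
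\end{theorem}

For varieties, invariance of the boundary complex goes back to Danilov \cite{Da}, Stepanov \cite{St} and Payne \cite{Pa}. Chan, Galatius and Payne \cite{CGP} used boundary complexes of Deligne--Mumford stacks to study the top weight cohomology of $\mathcal M_g$, and Harper \cite{Ha} proved invariance of the simple homotopy type in that case. For Artin stacks the complex computes the weight zero cohomology of the moduli space $U$, which in general has worse than finite quotient singularities (Proposition \ref{weight}).

All our factorizations are weak ones. We prove nothing about the strong factorization conjecture, which has been settled for threefolds \cite{TZ} and in a weighted toric form \cite{AP}.

The proof follows the outline of \cite{Ha}: dominate both stacks, destackify relative to the target, and apply \cite{AT}. Two new difficulties arise. The first is that the closure of the graph is not available, because the diagonal of $\cU$ is not finite. We replace it by a noncanonical affine extension of the diagonal, chosen so that it creates no new invariant functions. The second is that each stack in the factorization of \cite{AT} has many semistable loci, and these must be compared. We show that every wall between them can be crossed by two elementary moves (Proposition \ref{wall}). The use of variation of GIT \cite{DH,Th} in factorization is due to W{\l}odarczyk \cite{W1} and Hu and Keel \cite{HK}.

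\subsection{Assumptions}
The ground field $k$ is algebraically closed of characteristic $0$. Apart from generic fibers, all stacks are algebraic, of finite type over $k$, and have affine diagonal. Points are $k$-points, and $G_x$ denotes the stabilizer of $x$. A normal crossings divisor is \emph{simple} if its irreducible components are smooth. A \emph{chart} of an algebraic space is an \'etale morphism to it from an affine scheme.

\section{Background}

\subsection{Good moduli spaces}
A morphism $\pi\colon\cX\to X$ to an algebraic space is a \emph{good moduli space} if $\pi_*$ is exact on quasi-coherent sheaves and $\pi_*\cO_\cX=\cO_X$. We use the following facts from \cite{Al1}.
\begin{itemize}
\item Good moduli spaces are universal for maps to algebraic spaces. They are preserved by base change and by products.
\item The functor $\pi_*$ preserves coherence. If $\cA$ is an $\cO_\cX$-algebra of finite type, then $\pi_*\cA$ is of finite type and $\Spec_\cX\cA\to\Spec_X\pi_*\cA$ is a good moduli space.
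\item The map $\pi$ is closed and surjective, and $\pi(Z\cap Z')=\pi(Z)\cap\pi(Z')$ for closed substacks $Z,Z'$. Each fiber contains exactly one closed point of $\cX$, whose stabilizer is reductive.
\end{itemize}
A Deligne--Mumford stack with a good moduli space has finite inertia, and its good moduli space is its coarse space \cite[Theorem 8.3.2]{Al2}.

We fix $\cU$ for the rest of the paper.

\begin{definition}
A \emph{model} is an integral stack $\cX\supset\cU$ with a good moduli space $\pi\colon\cX\to X$ such that $X$ is proper and $\cU=\pi^{-1}(U)$ for an open $U\subset X$. A \emph{morphism of models} is a morphism extending the identity of $\cU$.
\end{definition}

If $f\colon\cY\to\cX$ is a morphism of models, then $f^{-1}(\cU)=\cU$. Indeed, $U$ is dense in its preimage in $Y$, and it is also closed there, being a section of a separated morphism.

\begin{definition}[\cite{ER}]
Let $Z\subset\cX$ be a closed substack with ideal $\cI$. The \emph{saturated blow-up} $\Bl^\pi_Z\cX$ is the open substack of $\Bl_Z\cX$ consisting of the points at which, for some $n>0$, a section of $\pi_*\cI^n$ over a chart of $X$ generates $\cO(n)$.
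\end{definition}

\begin{example}
Let $\cX$ be the quotient of the trivial plane bundle over $\mathbb P^1$ by the scaling action of $\Gm$. Its moduli space is $\mathbb P^1$. Take fiber coordinates $x,y$ and let the boundary be the fiber $t=0$. The invariants in $(y,t)^n$ are the multiples of $t^n$. Hence the saturated blow-up along $y=t=0$ keeps only the chart with coordinates $x,y/t,t$. It is the quotient by $\Gm$ of an elementary transform of the bundle.
\end{example}

\subsection{Boundary complexes}
Let $\cX$ be an snc compactification with boundary components $D_1,\dots,D_r$. A \emph{stratum} is a connected component of $D_J=\bigcap_{j\in J}D_j$ for some $J\subset\{1,\dots,r\}$. It is smooth and irreducible, and it determines $J$. We count $\cX=D_\emptyset$ as a stratum.

\begin{definition}
The \emph{boundary complex} $\Delta(\cX)$ is the regular $\Delta$-complex having one simplex $\sigma_S$ with vertex set $J$ for each component $S$ of $D_J$, $J\neq\emptyset$. The simplex $\sigma_S$ is a face of $\sigma_{S'}$ when $S'\subset S$.
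\end{definition}

If a simplex $\sigma$ is a proper face of exactly one simplex $\tau$, the removal of $\sigma$ and $\tau$ is an \emph{elementary collapse}. Complexes related by elementary collapses and their inverses have the same simple homotopy type.

\begin{example}
Here is a local picture of Theorem \ref{main2}. Let $\Gm$ act on $\mathbb A^3$ with weights $1,1,-1$ on coordinates $x,y,s$, and give $[\mathbb A^3/\Gm]$ the boundary $xys=0$. The boundary complex is a solid triangle. The elementary move along $x=0$ leaves the locus $s\neq0$, which is $\mathbb A^2$. The move along $s=0$ leaves $(x,y)\ne(0,0)$, which is the blow-up of $\mathbb A^2$ at the origin. The first move collapses the triangle to one edge, and the second collapses it to the union of the other two.
\end{example}

\subsection{Resolution, reduction of stabilizers, and destackification}

\begin{theorem}\label{resolution}
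Let $\cV$ be an integral stack containing $\cU$ as an open substack. There is a sequence of blow-ups with centers disjoint from $\cU$ that makes $\cV$ smooth and the complement of $\cU$ an snc divisor. Over the smooth locus of $\cV$ the centers are smooth. Over an open substack that is already smooth with snc boundary, they also have normal crossings with the boundary.
\end{theorem}

\begin{proof}
Apply functorial resolution, and then functorial principalization to the ideal of the reduced boundary \cite[Theorems 3.35 and 3.36]{Ko}. Both commute with smooth morphisms and hence apply to stacks; see also \cite[Section 5.1]{Te}. The last assertion can be checked for the ideal $(x_1\cdots x_r)$ on $\mathbb A^n$. There the centers are torus invariant by functoriality, so they have normal crossings with the toric boundary.
\end{proof}

We need the following special case of the theorem of Edidin and Rydh.

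\begin{theorem}[{\cite[Theorem 2.11]{ER}}]\label{reduction}
Let $\cY$ be a smooth stack with a good moduli space $\pi\colon\cY\to Y$ that is an isomorphism over a dense open subset of $Y$. Suppose the maximal dimension $d$ of a stabilizer is positive, and let $Z$ be the reduced locus where it is attained. Then $Z$ is smooth and closed, and all stabilizers of $\Bl_Z^\pi\cY$ have dimension less than $d$.
\end{theorem}

Consider a smooth stack with an ordered list of smooth divisors having simple normal crossings. A \emph{stacky blow-up} is a root construction along a member of the list, or the blow-up of a smooth center having normal crossings with the list. In the second case the exceptional divisor is appended to the list.

\begin{theorem}[{\cite{Be}, \cite[Theorem B]{BR}}]\label{destack}
Let $\cY$ be a smooth Deligne--Mumford stack with finite inertia and trivial generic stabilizers, equipped with such a list. There is a sequence of stacky blow-ups after which the coarse space is smooth, the images of the listed divisors are smooth and have simple normal crossings, and the stack is obtained from its coarse space by root constructions along these images. The sequence is functorial for smooth stabilizer preserving morphisms.
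\end{theorem}

\subsection{Weak factorization}

\begin{theorem}[\cite{AT}]\label{ATthm}
Let $\cV\to\cX$ be the blow-up of a closed substack disjoint from $\cU$. Suppose that $\cV$ and $\cX$ are smooth Artin stacks in which the complement of $\cU$ is a normal crossings divisor. Then there is a chain $\cV=\cV_0\dashrightarrow\cdots\dashrightarrow\cV_l=\cX$ of smooth stacks with normal crossings boundary, each a blow-up of $\cX$ along a closed substack disjoint from $\cU$. Each arrow, or its inverse, is the blow-up of a smooth center that lies in the boundary and has normal crossings with it.
\end{theorem}

\section{Semistability for boundary divisors}

\subsection{Semistable loci}
A \emph{boundary divisor} on an integral stack containing $\cU$ is a $\QQ$-linear combination of Cartier divisors supported outside $\cU$.

\begin{definition}
Let $\cX$ be a model. A \emph{projective modification} of $\cX$ is a proper representable morphism $p\colon\cV\to\cX$, with $\cV$ integral, which is an isomorphism over $\cU$ and admits a relatively ample boundary divisor. Put $h=\pi\circ p$. For a boundary divisor $L$ on $\cV$, a point $x$ is \emph{$L$-semistable} if $h^*h_*\cO(nL)\to\cO(nL)$ is surjective at $x$ for some $n>0$ with $nL$ Cartier. These points form an open substack $\cV^\sst(L)$, written $\cV^\sst_\cX(L)$ when the model must be specified.
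\end{definition}

Projective modifications include blow-ups with centers disjoint from $\cU$ and their composites. If $E$ is the exceptional divisor of $\Bl_Z\cX$, then $\Bl^\pi_Z\cX=(\Bl_Z\cX)^\sst(-E)$, since $p_*\cO(-nE)=\cI^n$ for large $n$. The identity of $\cX$ is a projective modification for which every boundary divisor is relatively ample. The elementary move along $D_i$ is the inclusion $\cX^\sst(-D_i)\subset\cX$.

\begin{lemma}\label{ssmodel}
If $L$ is relatively ample, then $\cV^\sst(L)$ is a model.
\end{lemma}

\begin{proof}
We may assume that $L$ is Cartier. The $\cO_X$-algebra $R=\bigoplus_{n\geq0}h_*\cO(nL)$ is of finite type and $R_0$ is coherent, so $\Proj_XR$ is proper. Work over a chart of $X$, and let $s$ be a homogeneous element of $R$ of positive degree. Its nonvanishing locus $\cV_s$ is affine over $\cX$, so it has the good moduli space $\Spec\Gamma(\cV_s,\cO)=\Spec R_{(s)}$. Hence $\cV^\sst(L)\to\Proj_XR$ is a good moduli space. Over $U$ it is the map $\cU\to U$.
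\end{proof}

The next lemma is the description of semistability by orbit cones, as in \cite{BH}.

\begin{lemma}\label{cones}
Let $P$ be the cone spanned by finitely many relatively semiample boundary divisors on $\cV$. For each point $x$, the set $C(x)$ of those $L\in P$ for which $x$ is $L$-semistable is a closed rational polyhedral cone. Only finitely many such cones occur.
\end{lemma}

\begin{proof}
Scale the generators $L_1,\dots,L_r$ of $P$ so that they are Cartier and relatively globally generated. Then $\bigoplus_{a\in\mathbb N^r}p_*\cO(\sum a_iL_i)$ is of finite type, and so is its direct image on $X$. Cover $X$ by finitely many charts. On each one, choose homogeneous generators $s_j$, which are sections of $\cO(M_j)$ with $M_j\in P$. If a section is nonzero at $x$, then so is some monomial in the $s_j$ of the same degree. Thus $C(x)$ is spanned by those $M_j$ for which $s_j(x)\neq0$.
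\end{proof}

The following is a form of Reichstein's theorem \cite{Re}.

\begin{lemma}\label{twostep}
Let $q\colon\cW\to\cV$ be a morphism between projective modifications of $\cX$. Let $L$ be a relatively ample boundary divisor on $\cV$, put $\cY=\cV^\sst(L)$, and let $A$ be a $q$-ample boundary divisor on $\cW$. For all sufficiently small rational $\eps>0$, the divisor $q^*L+\eps A$ is relatively ample and
\[
\cW^\sst_\cX(q^*L+\eps A)=(q^{-1}\cY)^\sst_\cY(A).
\]
\end{lemma}

\begin{proof}
Ampleness is standard. We may assume that $L$ and $A$ are Cartier. The section algebra of $q^*L$ on $\cX$ is finite over that of $L$. The same holds for their direct images on $X$, because good moduli space maps preserve coherence. Hence $\cW^\sst(q^*L)=q^{-1}\cY$.

Apply Lemma \ref{cones} to $q^*L$ and an ample divisor $q^*L+\eps_0A$. It shows that the left side of the asserted equality is independent of small $\eps$. Since the cones $C(x)$ are closed, this locus lies in $q^{-1}\cY$.

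Now take $x\in q^{-1}\cY$ and work over a chart of $X$. Choose a section $s$ of a positive multiple of $L$ that is nonzero at $q(x)$. Then $\cV_s$ is the pullback of $\cY$ to a chart of its moduli space. So $x$ belongs to the right side exactly when some section of $\cO(nA)$ on $q^{-1}\cV_s$, with $n>0$, is nonzero at $x$. Such a section extends to $\cW$ after multiplication by any large power of $s$, and so $x$ is $(q^*L+\eps A)$-semistable for arbitrarily small $\eps$. Conversely, a section of a sufficiently divisible multiple of $q^*L+\eps A$ can be divided by a power of $s$ to give a section of a positive multiple of $A$ on $q^{-1}\cV_s$.
\end{proof}

Two cases will be used often. If $q$ is the identity, the lemma says that $\cV^\sst(L+\eps A)=\cY^\sst(A)$. If $q$ is the blow-up of $Z$, with exceptional divisor $E$, it says that $\cW^\sst(q^*L-\eps E)$ is the saturated blow-up of $\cY$ along $Z\cap\cY$.

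\subsection{Crossing a wall}

\begin{lemma}\label{positive}
Let $x$ be a closed point of an snc compactification $\cX$ with boundary components $D_1,\dots,D_r$.
\begin{enumerate}
\item The point $x$ is $A$-semistable if and only if $G_x$ acts trivially on the fiber of $\cO(nA)$ for some $n>0$. Such boundary divisors $A$ therefore form a linear subspace $K(x)\subset\QQ^r$.
\item The subspace $K(x)$ contains a divisor $\sum m_iD_i$ with all $m_i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value of a section at $x$ is $G_x$-invariant. Conversely, an invariant vector in the fiber is a section on the closed substack $BG_x$. It lifts over a chart of $X$ because $\pi_*$ is exact.

(2) A component not containing $x$ lies in $K(x)$ by (1). Let $D_1,\dots,D_l$ be the components containing $x$; we may assume $l>0$. Put $G=G_x$. By \cite[Theorem 1.1]{AHR} there are a smooth affine $G$-scheme $W$, a fixed point $w$, and an \'etale morphism $[W/G]\to\cX$ that sends $w$ to $x$ and is an isomorphism on its stabilizer. Let $\fm$ be the ideal of $w$.

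As $G$ is reductive, the preimage of each $D_i$ has a semi-invariant local equation $t_i\in\fm$. Its character is that of the fiber of $\cO(-D_i)$ at $x$. Choose a subrepresentation $F\subset\fm$ that maps isomorphically onto a complement of the span of the $t_i$ in $\fm/\fm^2$. The completed local ring at $w$ of the zero scheme of $F$ is $k[[t_1,\dots,t_l]]$.

Under the resulting map $\Spec k[[t_1,\dots,t_l]]\to X$, the preimage of $X-U$ is the set $t_1\cdots t_l=0$. Lift this map to a chart $\Spec R$ of $X$. The map to $X$ is $G$-invariant on every infinitesimal neighborhood of $w$. By uniqueness of lifts along \'etale morphisms, so is the map to $\Spec R$. Thus elements of $R$ pull back to invariant power series.

The generic point of $\Spec k[[t_1,\dots,t_l]]$ maps to $U$. Hence some $f\in R$ vanishing on $X-U$ has nonzero pullback. This pullback is invariant and divisible by $t_1\cdots t_l$. Any monomial occurring in it is an invariant monomial $\prod t_i^{m_i}$ with all $m_i>0$. Take $m_i=1$ for $i>l$.
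\end{proof}

\begin{proposition}\label{wall}
Let $\cV$ be a smooth projective modification of a model, with snc boundary. Let $L$ and $L'$ be relatively ample boundary divisors. Then $\cV^\sst(L)$ and $\cV^\sst(L')$ are joined by elementary moves and their inverses, through snc compactifications of the form $\cV^\sst(M)$.
\end{proposition}

\begin{proof}
Let $D_1,\dots,D_r$ be the boundary components of $\cV$. The relatively ample boundary divisors form an open convex cone in $\QQ^r$. Choose finitely many of them spanning a cone $P$ whose interior $P^\circ$ contains $L$ and $L'$. By Lemma \ref{cones} there is a finite arrangement of rational hyperplanes such that, for $M\in P^\circ$, the locus $\cV^\sst(M)$ depends only on the cell containing $M$. By Lemma \ref{ssmodel} each such locus is an snc compactification.

By Lemma \ref{twostep}, replacing $M$ with $M-\eps D_i$ performs the elementary move along $D_i$, or does nothing if $D_i$ misses $\cV^\sst(M)$. For small $\eps$ this step leaves every hyperplane not containing $D_i$ and enters no new one. After doing it for $i=1,\dots,r$ in turn, we are in an open chamber. Since $P^\circ$ is convex, it remains to compare two adjacent chambers.

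Let $M\in P^\circ$ lie on exactly one hyperplane $\lambda=0$ of the arrangement. Put $\cY=\cV^\sst(M)$, and let $\cY_+$ and $\cY_-$ be the semistable loci of the chambers on the two sides. By Lemma \ref{twostep},
\[
\cY^\sst(A)=
\begin{cases}
\cY_+&\text{if }\lambda(A)>0,\\
\cY&\text{if }\lambda(A)=0,\\
\cY_-&\text{if }\lambda(A)<0.
\end{cases}
\]
For a closed point $x$ of $\cY$, regard $K(x)$ as a subspace of $\QQ^r$, with no condition on the components that miss $\cY$. The middle case shows that $\ker\lambda\subset K(x)$.

If $K(x)=\QQ^r$ for every closed point $x$, then the open substacks $\cY_\pm$ contain all closed points of $\cY$. Both then equal $\cY$. Otherwise $\ker\lambda=K(x)$ for some $x$. By Lemma \ref{positive}(2), $\lambda$ then vanishes on a vector with all coordinates positive. Hence there are $i$ and $j$ with $\lambda(D_i)<0<\lambda(D_j)$. It follows that $\cY_+=\cY^\sst(-D_i)$ and $\cY_-=\cY^\sst(-D_j)$.
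\end{proof}

\subsection{Rees stacks}
We now place a model and its saturated blow-up inside a common model. The description of blow-ups and root stacks by extended Rees algebras is taken from \cite{QR,W3}. The quotient stack below appears as an extended weighted blow-up in \cite{DI}.

\begin{lemma}\label{rees}
Let $\cX$ be a model and let $Z$ be a closed substack disjoint from $\cU$. There are a model $\tX$ and a boundary divisor $S$ on it with
\[
\tX^\sst(S)=\cX,\qquad \tX^\sst(-S)=\Bl^\pi_Z\cX.
\]
If $\cX$ is an snc compactification and $Z$ is smooth and has normal crossings with the boundary, then $\tX$ is an snc compactification.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of $Z$, with $\cI^n=\cO_\cX$ for $n\le0$. Put
\[
\cR=\bigoplus_{n\in\mathbb Z}\cI^nu^n,\qquad \rho\colon\tX=[\Spec_\cX\cR/\Gm]\longrightarrow\cX .
\]
The functor $\rho_*$ takes the degree zero part of a graded module. It is exact and $\cR_0=\cO_\cX$, so $X$ is the good moduli space of $\tX$. Moreover $\rho$ is an isomorphism over $\cU$. Thus $\tX$ is a model.

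Let $S$ be the divisor of $s=u^{-1}$. For $n>0$ we have $\rho_*\cO(nS)=\cO_\cX$, generated by the canonical section. So $\tX^\sst(S)$ is the locus $s\neq0$, which is $\cX$. We also have $\rho_*\cO(-nS)=\cI^n$. A section $f$ of $\pi_*\cI^n$ generates $\cO(-nS)$ exactly where $fu^n\neq0$. The complement in $\tX$ of the zero locus of $\cR_{>0}$ is $\Bl_Z\cX$, and so $\tX^\sst(-S)=\Bl^\pi_Z\cX$.

For the last assertion take coordinates $x_i$, smooth locally on $\cX$, adapted to the boundary and with $\cI=(x_1,\dots,x_c)$. Then $\Spec\cR$ is smooth, with coordinates $s$, $y_i=x_iu$ for $i\le c$, and $x_i$ for $i>c$. The boundary of $\tX$ consists of $S$ and the closures of the boundary components of $\cX=\{s\ne0\}$. Each of these is locally a single coordinate hyperplane.
\end{proof}

\begin{corollary}\label{moves}
Let $\cX$ be an snc compactification. Let $\cY$ be obtained from it by one of the two operations in Theorem \ref{main1}(1). Then $\cY$ is an snc compactification, joined to $\cX$ by elementary moves and their inverses.
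\end{corollary}

\begin{proof}
By Proposition \ref{wall} it suffices to exhibit $\cX$ and $\cY$ as semistable loci in one snc compactification. For a saturated blow-up this is Lemma \ref{rees}.

For the $d$-th root along a component with ideal $\cI$, use instead $\cR=\bigoplus_n\cI^{\lceil n/d\rceil}u^n$. Locally $\cI=(x)$ and $\cR=\cO_\cX[s,y]/(s^dy-x)$, where $y=xu^d$. As before, $\tX$ is an snc compactification and $\tX^\sst(S)=\cX$. Let $S'$ be the divisor $y=0$. The degree zero part of $y^{-n}\cR$ is $\cO_\cX$ for $n\geq 0$. Hence $\tX^\sst(S')$ is the locus $y\neq0$, which is the root stack.
\end{proof}

\section{Invariance of simple homotopy type under elementary moves}

Let $\cX$ be an snc compactification and $D_1$ a boundary component, and put $\cX'=\cX^\sst(-D_1)$. Strata are irreducible, so $\Delta(\cX')$ is the subcomplex of $\Delta(\cX)$ formed by the strata that meet $\cX'$. We call the other strata \emph{lost}. The pairing argument below resembles the one used for steps of the minimal model program in \cite{dFKX}.

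\begin{lemma}\label{matching}
Let $S$ be a stratum not contained in $D_1$.
\begin{enumerate}
\item If $S$ is lost, then $S\cap D_1$ is nonempty and connected, and so it is a lost stratum.
\item If some component of $S\cap D_1$ is lost, then $S$ is lost.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{positive}(1), closed points outside $D_1$ lie in $\cX'$. So every closed point of $S$ lies in $D_1$, and $\pi(S\cap D_1)=\pi(S)$. This set is nonempty and connected. Disjoint closed substacks have disjoint closed images, so $S\cap D_1$ is nonempty and connected as well.

(2) Suppose that $S$ is not lost, and let $S'$ be a component of $S\cap D_1$. Pull everything back to a chart of $X$ meeting $\pi(S')$. Since disjoint closed substacks have disjoint closed images, we may shrink the chart until $S$ and $S\cap D_1=S'$ are nonempty and connected.

The semistable points are dense in $S$. So there is a section $f$ of $\cO(-nD_1)$, with $n>0$, whose restriction to $S$ is nonzero. Let $m\ge n$ be the order of vanishing of the function $f|_S$ along the divisor $S'$. Then $f|_S$ is a section of $\cO(-mD_1)|_S$ that does not vanish identically on $S'$. By exactness of $\pi_*$, it extends to a section of $\cO(-mD_1)$. Hence $S'$ is not lost.
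\end{proof}

\begin{proposition}\label{collapse}
The complex $\Delta(\cX)$ collapses onto $\Delta(\cX')$.
\end{proposition}

\begin{proof}
Every stratum in $D_1$ is a component of $S\cap D_1$ for a unique stratum $S\not\subset D_1$. By Lemma \ref{matching}, the lost strata are therefore partitioned into pairs $(S,S\cap D_1)$ with $S\not\subset D_1$. Here $S\neq\cX$, since $\cX$ is not lost. Remove the corresponding pairs of simplices in order of decreasing dimension.

We check that each removal is an elementary collapse. A simplex having $\sigma_S$ as a proper face comes from a stratum $S'\subsetneq S$, which is lost. If $S'\not\subset D_1$, its pair has already been removed. Otherwise $S'=S''\cap D_1$ for a lost stratum $S''\subset S$ not contained in $D_1$. Either $S''=S$, or that pair has already been removed. So $\sigma_{S\cap D_1}$ is the only remaining simplex with $\sigma_S$ as a proper face.
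\end{proof}

We also record what the boundary complex computes. This is not needed for the main theorems.

\begin{proposition}\label{weight}
If $k=\mathbb C$ and $X$ is a scheme, then $W_0H^i_c(U,\QQ)\cong\widetilde H^{i-1}(\Delta(\cX),\QQ)$ for all $i$.
\end{proposition}

\begin{proof}
For a stratum $S$, the proper variety $\pi(S)$ is the good moduli space of a smooth stack. It has rational singularities \cite{AHR,Bo}, and so it is Du Bois \cite{Kov}. Thus $\mathrm{Gr}^0_FH^i(\pi(S),\mathbb C)=H^i(\pi(S),\cO)$ injects into the corresponding group of a resolution. As $W_0H^i$ has Hodge type $(0,0)$, it injects into the cohomology of the resolution, and so it vanishes for $i>0$.

We have $\bigcap_{j\in J}\pi(D_j)=\pi(D_J)$, and its connected components are the images of those of $D_J$. The result follows by taking the weight zero part of the Mayer--Vietoris spectral sequence
\[
E_1^{a,b}=\bigoplus_{|J|=a}H^b(\pi(D_J),\QQ)\Longrightarrow H_c^{a+b}(U,\QQ).\qedhere
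\]
\end{proof}

\section{The Construction}

Steps I--IV reduce both factorization theorems to the comparison of a compactification with a semistable locus in one of its projective modifications. Steps V and VI make that comparison.

\subsection{\sc Step I -- Reduction to the case of morphisms}

\begin{proposition}\label{dominate}
For any two models $\cX_1,\cX_2$ there is a model $\cY$ with morphisms of models to both.
\end{proposition}

\begin{proof}
Take the closure of $U$ in $X_1\times X_2$ and blow up the complement of $U$. This gives an integral proper algebraic space $Y$ in which $Y-U$ is the support of an effective Cartier divisor $B$. The stack
\[
\cP=(\cX_1\times\cX_2)\times_{X_1\times X_2}Y
\]
has a good moduli space $\varpi\colon\cP\to Y$, and $\varpi^{-1}(U)=\cU\times_U\cU$.

The diagonal $\cU\to\cU\times_U\cU$ is affine and of finite type. The inclusion $\varpi^{-1}(U)\subset\cP$ is affine too. Let $\delta\colon\cU\to\cP$ be the composite, and put $\cB=\delta_*\cO_\cU$. Then $\cU=\Spec_\cP\cB$, and $\varpi_*\cB$ is the sheaf $\cO_Y(*B)$ of functions with poles along $B$.

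Choose a coherent subsheaf $\cF\subset\cB$ that generates the algebra $\cB$ over $U$. For $N>0$, let $\cA\subset\cB$ be the $\cO_\cP$-subalgebra generated by $\cF(-NB)$. By exactness of $\varpi_*$, the sheaf $\varpi_*\cA$ is the sum of the images of the maps
\[
(\varpi_*\operatorname{Sym}^d\cF)(-dNB)\longrightarrow\cO_Y(*B),\qquad d\geq0.
\]
The $\cO_Y$-algebra $\bigoplus_d\varpi_*\operatorname{Sym}^d\cF$ is of finite type, so it is generated in degrees $1\le d\le d_0$ for some $d_0$. These finitely many coherent sheaves map to functions with poles of bounded order. If $N$ exceeds the bound, then $\varpi_*\cA=\cO_Y$.

For such $N$, the stack $\cY=\Spec_\cP\cA$ is of finite type and has good moduli space $Y$. Its restriction to $U$ is $\cU$. Since $\cA\subset\cB$, the open substack $\cU$ is schematically dense. So $\cY$ is integral, and it is a model.
\end{proof}

\subsection{\sc Step II -- Reduction to the case of finite relative stabilizers}
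For a morphism of models $f\colon\cY\to\cX$, the \emph{relative stabilizer} at $y$ is the kernel of $G_y\to G_{f(y)}$. Fix a smooth surjection $T\to\cX$ from an affine scheme, and write $\cY_T=\cY\times_\cX T$. The stabilizers of $\cY_T$ are the relative stabilizers of $f$. The morphism $\cY_T\to\cY$ is affine, because $\cX$ has affine diagonal. Hence $\cY_T$ has a good moduli space $Y_T$, which is affine over $Y$ and therefore separated. The part of $\cY_T$ over $U$ is a dense open subscheme, on which the map to $Y_T$ is an isomorphism.

\begin{proposition}\label{relativeDM}
In Proposition \ref{dominate} we may take $\cY$ to be an snc compactification with finite relative stabilizers over both $\cX_1$ and $\cX_2$.
\end{proposition}

\begin{proof}
By Theorem \ref{resolution} and Lemma \ref{ssmodel} we may assume that $\cY$ is smooth. Take $\cX=\cX_1$. Suppose the maximal dimension $d$ of a relative stabilizer is positive, and let $Z\subset\cY$ be the reduced locus where it is attained. It is disjoint from $\cU$. Theorem \ref{reduction} applies to $\cY_T$, with center $Z_T$. In particular $Z$ is smooth and closed, and $\Bl^\pi_Z\cY$ is a smooth model.

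Blow-ups commute with flat base change. A section of $\cI_Z^n$ defined \'etale locally on $Y$ pulls back to a section of $\cI_{Z_T}^n$ defined \'etale locally on $Y_T$. Therefore $(\Bl^\pi_Z\cY)_T$ is an open substack of the saturated blow-up of $\cY_T$ along $Z_T$. So all relative stabilizers of $\Bl^\pi_Z\cY$ have dimension less than $d$.

Repeat until they are finite, and then do the same for $\cX_2$. Finally, apply Theorem \ref{resolution} and Lemma \ref{ssmodel} again to make the boundary snc. All these operations are representable, so they do not enlarge relative stabilizers.
\end{proof}

It now suffices to factor the two morphisms $\cY\to\cX_i$. Let $\cX$ be either target.

\subsection{\sc Step III -- Reduction to the case of representable morphisms}
Destackification relative to the target is the method of \cite{Ha}. Here we must also keep the good moduli spaces.

\begin{proposition}\label{representable}
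Let $\cY\to\cX$ be a morphism of models with finite relative stabilizers, where $\cY$ is an snc compactification. Then $\cY$ is joined to an snc compactification representable over $\cX$ by the operations of Theorem \ref{main1}(1) and their inverses. All terms of the chain are snc compactifications that map to $\cX$ with finite relative stabilizers.
\end{proposition}

\begin{proof}
The stack $\cY_T$ is Deligne--Mumford and has a good moduli space, so it has finite inertia. Order the boundary components of $\cY$, pull them back to $\cY_T$, and apply Theorem \ref{destack}.

The two projections from $\cY_T\times_\cY\cY_T=\cY\times_\cX(T\times_\cX T)$ to $\cY_T$ are smooth, surjective and stabilizer preserving. By functoriality the two pullbacks of the sequence agree. Its centers therefore descend, one after another, to give a sequence of stacky blow-ups
\[
\cY_m\to\cdots\to\cY_0=\cY.
\]
The centers are disjoint from $\cU$, by functoriality for the smooth morphism of schemes $\cU_T\to\Spec k$. Thus the listed divisors on $\cY_i$ make up its boundary.

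Let $\cY_m\to\cZ\to\cX$ be the relative coarse space \cite[Theorem 3.1]{AOV}. Then $\cZ_T$ is the coarse space of $(\cY_m)_T$, and it is proper over $Y_T$. Hence $\cZ\to\cX$ is representable and separated. By Theorem \ref{destack}, $\cZ$ is smooth with snc boundary. Each of its boundary components pulls back to a multiple of a boundary component of $\cY_m$. This defines a morphism from $\cY_m$ to an iterated root stack of $\cZ$. It is an isomorphism, since it becomes one after base change to $T$.

Put $\cY_0^\circ=\cY$. Define $\cY_{i+1}^\circ$ by restricting the next center to $\cY_i^\circ$ and taking the saturated blow-up or the root stack, as appropriate. Each $\cY^\circ_i$ is an snc compactification and an open substack of $\cY_i$. The map $\cY_m\to\cZ$ is a homeomorphism, so $\cY_m^\circ$ is the preimage of an open substack $\cZ^\circ\subset\cZ$. Let $\rho\colon\cY_m^\circ\to\cZ^\circ$ be the restricted map.

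It remains to see that $\cZ^\circ$ is a model. The good moduli space map $\pi$ of $\cY_m^\circ$ factors as $\pi'\circ\rho$. This follows from the universal property of coarse spaces over $T$ and $T\times_\cX T$, and descent. As $\rho$ is an iterated root stack, it is flat and $\rho_*\rho^*$ is the identity. So $\pi'_*=\pi_*\rho^*$ is exact and preserves the structure sheaf. Thus $\cZ^\circ$ has the same good moduli space as $\cY_m^\circ$, and so do the intermediate root stacks.
\end{proof}

\subsection{\sc Step IV -- Reduction to the case of semistable loci}

\begin{lemma}\label{chow}
Let $\cY'\to\cX'$ be a representable morphism of models with the same moduli space $X'$. Suppose that $X'-U$ is the support of an effective Cartier divisor $B$. Then $\cY'$ is a saturated blow-up of $\cX'$ with center disjoint from $\cU$.
\end{lemma}

\begin{proof}
We first show that the morphism is affine. Work over a chart of $X'$, and let $T\to\cX'$ be smooth with $T$ affine. The algebraic space $\cY'_T$ is affine over $\cY'$, so taking its global sections is exact on quasi-coherent sheaves. It is affine by Serre's criterion.

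Since $\cY'$ is integral, we can write $\cY'=\Spec_{\cX'}\cA$ with $\cO_{\cX'}\subset\cA\subset\cO_{\cX'}(*B)$. By hypothesis $\pi_*\cA=\cO_{X'}$. Choose a coherent subsheaf $\cF\subset\cA$ that contains $1$ and generates $\cA$. For large $N$, the sheaf $\cI=\cF(-NB)$ is an ideal of $\cO_{\cX'}$, trivial on $\cU$. The inclusions
\[
\cO_{\cX'}(-nNB)\subset\cI^n\subset\cA(-nNB)
\]
give $\pi_*\cI^n=\cO_{X'}(-nNB)$. So the saturated blow-up of $\cI$ is the part of the blow-up on which $\cO(-NB)$ generates the pullback of $\cI$. This is $\Spec_{\cX'}\cO_{\cX'}[\cF]=\cY'$.
\end{proof}

\begin{proposition}\label{common}
Let $\cY\to\cX$ be a representable morphism of models. There are smooth projective modifications $\cV\to\cX$ and $\cW\to\cY$ with snc boundaries, and relatively ample boundary divisors $L$ and $M$ on them, such that $\cV^\sst_\cX(L)=\cW^\sst_\cY(M)$.
\end{proposition}

\begin{proof}
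The map $Y\to X$ is proper and is an isomorphism over $U$. By flattening \cite[Section 5.7]{RG}, there is an integral space $X'$ obtained from each of $X$ and $Y$ by blowing up centers disjoint from $U$. After one more blow-up, $X'-U$ is the support of an effective Cartier divisor.

Let $\cX'$ and $\cY'$ be the closures of $\cU$ in $\cX\times_XX'$ and $\cY\times_YX'$. They are models with moduli space $X'$. They are also projective modifications of $\cX$ and $\cY$ respectively. Each is its own semistable locus for a relatively ample boundary divisor pulled back from $X'$. Write $M_0$ for this divisor on $\cY'$.

By Lemmas \ref{chow} and \ref{twostep}, we have $\cY'=(\cV_0)^\sst_\cX(L_0)$ for a blow-up $\cV_0$ of $\cX'$ and a boundary divisor $L_0$ ample over $\cX$. Let $q\colon\cV\to\cV_0$ be given by Theorem \ref{resolution}, and let $A$ be a $q$-ample boundary divisor. Put $\cW=q^{-1}\cY'$. This is a projective modification of $\cY'$, and hence of $\cY$. Applying Lemma \ref{twostep} once over $\cX$ and once over $\cY$ gives
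\[
\cV^\sst_\cX(q^*L_0+\eps A)=\cW^\sst_{\cY'}(A)=\cW^\sst_\cY(q^*M_0+\eps A).\qedhere
\]
\end{proof}

\subsection{\sc Step V -- Proof of Theorem \ref{main1}}

\begin{proposition}\label{projective}
Let $\cX$ be a normal crossings compactification, $\cV$ a smooth projective modification with normal crossings boundary, and $L$ a relatively ample boundary divisor. Then $\cV^\sst(L)$ is joined to $\cX$ by saturated blow-ups as in Theorem \ref{main1}(1) and their inverses. All terms of the chain are representable over $\cX$.
\end{proposition}

\begin{proof}
Call two normal crossings compactifications over $\cX$ \emph{equivalent} if such a chain joins them. Suppose that $\cV'\to\cV$ is the blow-up of a smooth center lying in the boundary and having normal crossings with it. By Lemma \ref{twostep}, every $\cV^\sst(L)$ is then equivalent to a semistable locus in $\cV'$.

Next we show that the class of $\cV^\sst(L)$ does not depend on $L$. Blow up the locus where the largest number of boundary branches meet, then the strict transform of the locus where one fewer meet, and so on. This is a sequence of blow-ups of the kind just considered, and it ends in a stack $\cV^\sharp$ with snc boundary. Each $\cV^\sst(L)$ is therefore equivalent to a semistable locus in $\cV^\sharp$. By Proposition \ref{wall}, all of these are equivalent.

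Thus $\cV$ determines an equivalence class, which is unchanged by the blow-ups $\cV'\to\cV$ above. To apply Theorem \ref{ATthm} we must see that $p\colon\cV\to\cX$ is a blow-up. Subtract from $L$ a large multiple of the pullback of the boundary of $\cX$, and clear denominators. We obtain a relatively ample divisor $-E$ with $E$ effective. Since $p_*\cO_\cV=\cO_\cX$, the sheaf $p_*\cO(-nE)$ is an ideal, trivial on $\cU$. For sufficiently divisible $n$ its blow-up is $\cV$.

All terms of the chain in Theorem \ref{ATthm} are projective modifications of $\cX$, so they all determine the same class. The last term is $\cX$, and $\cX^\sst(0)=\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $\cY$ as in Proposition \ref{relativeDM}; it will be the middle term of the chain. For $i=1,2$, Proposition \ref{representable} joins $\cY$ to an snc compactification $\cZ_i$ that is representable over $\cX_i$. Proposition \ref{common} gives a stack that is a semistable locus over both $\cZ_i$ and $\cX_i$. Proposition \ref{projective} joins this stack to each of them. Every term between $\cY$ and $\cX_i$ maps to $\cX_i$ with finite relative stabilizers.
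\end{proof}

\subsection{\sc Step VI -- Elementary moves and boundary complexes}
The intermediate boundaries in Theorem \ref{ATthm} are not asserted to be simple. For Theorem \ref{main2} we therefore replace Step V by a cobordism argument in the style of \cite{W1}.

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\sim$ for the equivalence relation on snc compactifications generated by elementary moves. By Steps I--IV and Corollary \ref{moves}, it suffices to show that $\cV^\sst(L)\sim\cX$ whenever $\cX$ is an snc compactification and $\cV$ is a smooth projective modification with snc boundary. As in Step V, we have $\cV=\Bl_Z\cX$ with $Z$ disjoint from $\cU$. By Proposition \ref{wall}, $\cV^\sst(L)\sim\Bl^\pi_Z\cX$.

Let $\tX$ and $S$ be as in Lemma \ref{rees}, and put $\cX_\pm=\tX^\sst(\pm S)$. Thus $\cX_+=\cX$ and $\cX_-=\Bl^\pi_Z\cX$ are snc compactifications. Apply Theorem \ref{resolution} to obtain $q\colon\cW\to\tX$, and choose a $q$-ample boundary divisor $A$.

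Over $\cX_\pm$, the map $q$ is a sequence of blow-ups whose centers are smooth and have normal crossings with the boundary. By Lemma \ref{twostep} and Corollary \ref{moves}, some semistable locus of $q^{-1}\cX_\pm$ over $\cX_\pm$ is equivalent to $\cX_\pm$. By Proposition \ref{wall}, the same holds for the semistable locus of $A$. Using Lemma \ref{twostep} once more, we obtain
\[
\cX_\pm\sim(q^{-1}\cX_\pm)^\sst_{\cX_\pm}(A)=\cW^\sst_{\tX}(\pm q^*S+\eps A).
\]
Proposition \ref{wall}, applied to $\cW\to\tX$, now gives $\cX_+\sim\cX_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
If $\pi(Z)=X$, then $\pi_*\cI_Z=0$ and the saturated blow-up along $Z$ is empty. Otherwise it is an isomorphism over $X-\pi(Z)$, so it preserves the generic fiber.

Conversely, an isomorphism of generic fibers induces an isomorphism of the function fields of the moduli spaces. It spreads out over a common dense open subset $U$, so both stacks are models of one stack $\cU$. Perform the saturated versions of the blow-ups in Theorem \ref{resolution}. Their centers are smooth, and they turn both stacks into snc compactifications of $\cU$. Theorem \ref{main2} applies, and elementary moves are saturated blow-ups with smooth centers.
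\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Theorem \ref{main2} joins any two snc compactifications by elementary moves and their inverses. By Proposition \ref{collapse}, each step collapses or expands the boundary complex.
\end{proof}

\end{document}
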